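\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{bigtheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\braid}{\mathbb{B}}
\newcommand{\slg}{\operatorname{SL}_2(\mathbb{C})}
\DeclareMathOperator{\End}{End}
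\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Spin}{Spin}

\title[Schur-Weyl duality for holonomy braidings]{Schur-Weyl duality for holonomy braidings and a square root of the nonabelian torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every root of unity $q\ne\pm1$ we compute the Lie algebra of the algebraic hull of the holonomy braid action on tensor powers of $\U_q(\mathfrak{sl}_2)$.
At $q=\pm i$ it is the orthogonal Lie algebra of the twisted Burau representation, and the multiplicity spaces are its half-spin representations.
At all other roots of unity it is the sum of the special linear Lie algebras of the multiplicity spaces.
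This rules out the duality with twisted Lawrence-Krammer-Bigelow representations conjectured by McPhail-Snyder.
We also prove that at $q=i$ the link invariant of Blanchet, Geer, Patureau-Mirand, and Reshetikhin squares to the $\slg$-twisted Reidemeister torsion.
No quantum double or anomaly is needed, and parabolic meridians are allowed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Fix a root of unity $q\neq\pm1$, let $N\ge2$ be the order of $q^2$, and let $\U=\U_q(\mathfrak{sl}_2)$ be the unrestricted quantum group.
A tensor product of $n$ simple $\U$-modules determines, through its central characters, a representation $\rho:\pi_1(\Sigma_n)\to\slg$ of the group of the $n$-punctured disc.
Kashaev and Reshetikhin \cite{KR} lifted the action of the braid group $\braid_n$ on such $\rho$ to the tensor products.
Traces of this \emph{holonomy braiding} give the link invariant $\cF$ of Blanchet, Geer, Patureau-Mirand, and Reshetikhin \cite{BGPR}.

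McPhail-Snyder \cite{M1} proved two theorems about the case $q=i$.
The first is a Schur-Weyl duality: a localization of $\U^{\otimes n}$ contains a copy $\fH_n$ of the reduced twisted Burau representation, which supercommutes with the diagonal copy of $\U$.
The second identifies a doubled version $\mathcal T$ of $\cF$ with the Reidemeister torsion.
We find the form that the duality takes at every root of unity, and we remove the doubling from the second theorem.

\subsection{Schur-Weyl duality at every root of unity}
Braids move $\rho$, so they do not act on any one tensor product.
To get a group action we pass to the generic point.
Let $\D$ be the division algebra of fractions of $\U^{\otimes n}$ and $k$ its center.
Then $\braid_n$ acts on $\D$ by ring automorphisms, which are semilinear over $k$.
Let $\A\subset\D$ be the $k$-span of the image of $\U$ under the iterated coproduct, and let $\Cm$ be its commutant.
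Over an algebraic closure $\bar k$ we have $\D\otimes\bar k=\End(V)$, where $V$ is the generic tensor product.
It decomposes as
\begin{equation}\label{eq:decomp}
  V=\bigoplus_{b}M_b\otimes Y_b,\qquad \dim M_b=N^{n-2},
\end{equation}
for $N$ distinct simple $\U$-modules $Y_b$ (Proposition \ref{prop:decomp}).

The Zariski closure of a linear group is determined by its invariant subspaces in tensor constructions.
This description still makes sense for a semilinear action.

\begin{definition}\label{def:hull}
A $k$-subspace of a tensor power $\D^{\otimes r}=\D\otimes_k\cdots\otimes_k\D$ is \emph{stable} if a finite-index subgroup of $\braid_n$ preserves it.
The \emph{hull} $\g_n$ is the Lie algebra of all $x\in\D$ of reduced trace zero such that $\ad x$ preserves every stable subspace of every $\D^{\otimes r}$.
\end{definition}

Geometrically, stable subspaces are invariant subbundles defined for generic $\rho$.
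From now on $\fH_n$ denotes the $k$-span of the space constructed in \cite{M1}.
It is a stable subspace of $\D$ of dimension $2n-2$, with the quadratic form $x\mapsto x^2$.

\begin{bigtheorem}\label{thm:hull}
Let $n\ge3$.
\begin{enumerate}
\item If $N\ge3$, then $\g_n=[\Cm,\Cm]$, so that $\g_n\otimes\bar k=\bigoplus_b\mathfrak{sl}(M_b)$.
\item If $N=2$, then $\g_n=[\fH_n,\fH_n]\cong\mathfrak{so}(\fH_n)$, and the two spaces $M_b$ are its half-spin representations.
\end{enumerate}
In both cases $\g_n$ generates the algebra $\Cm$, and its commutant is $\A$.
\end{bigtheorem}

\subsection{The Lawrence-Krammer-Bigelow conjecture}
Conjecture 1 of \cite{M1} predicts that the duality for $q=i$ has an analogue at a primitive $4m$th root of unity, with the $m$th twisted Lawrence-Krammer-Bigelow representation in place of the Burau representation.
Write $\cL_{n,\ell}$ for the generic twisted representation coming from configurations of $\ell$ points (\S\ref{sec:LKB}).
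It is a vector space over the function field $k_0\subset k$ of the representation variety.
The duality in \cite{M1} includes an equivariant embedding $\cL_{n,1}\to\D$.
The conjecture is stated informally, and we read it as asserting at least that $\cL_{n,m}$ embeds in the same way.

\begin{bigtheorem}\label{thm:LKB}
Let $N\ge3$ and $n\ge3$.
\begin{enumerate}
\item A stable subspace of $\D$ that is not contained in $\A$ has dimension at least $N^{2n-3}-N$. This bound is attained.
\item For every $\ell\ge1$, each $\braid_n$-equivariant $k_0$-linear map $\cL_{n,\ell}\to\D$ has image in $\A$. If $n\ge4$, no such map is injective.
\end{enumerate}
In particular the conjecture fails for every $m\ge2$.
\end{bigtheorem}

The algebra $\A$ has dimension $N^3$ and a basis fixed by all pure braids.
Part (1) therefore leaves no room for a substitute whose rank grows polynomially in $n$, however it is defined.

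\subsection{The holonomy invariant is a square root of the torsion}
Let $L$ be a link and $\rho:\pi_1(S^3\setminus L)\to\slg$ a representation.
The torsion $\tau(L,\rho)$ is defined up to sign, and we set it equal to $0$ when the twisted homology does not vanish.
For $q=i$, and when no meridian has trace $2$, it is shown in \cite{M1} that
\[
  \tau=\mathcal T=\mathcal K\,\cF\,\overline{\cF}
\]
up to powers of $i$.
Here $\overline{\cF}$ is the invariant of the mirror image and $\mathcal K$ is an undetermined anomaly.

\begin{bigtheorem}\label{thm:torsion}
Let $q=i$.
Suppose that $\rho$ sends no meridian to the identity and that its image is not unipotent.
Then
\[
  \cF(L,\rho)^2=\pm\,\tau(L,\rho).
\]
\end{bigtheorem}

Since $\cF$ is only defined up to a power of $i$, this determines it completely.
In particular it does not depend on the framing or on the choice of fractional eigenvalues, it agrees with $\overline\cF$, and the factor $\mathcal K$ can be dropped (Corollary \ref{cor:anomaly}).

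The definition of $\cF$ in \cite{M1} excludes meridians of trace $2$, but the same formula applies to them (\S\ref{subsec:F}).
Thus the theorem covers every lift of the holonomy of a hyperbolic link.
The two remaining hypotheses are needed to state the result.
A unipotent representation is never acyclic, and $\U$ has no simple $2$-dimensional module with trivial holonomy.

\subsection{Related work}
With other normalizations of the braiding, \cite{M2} and \cite{M3} express $\tau$ as the product of a quantum invariant and its mirror image.
Theorem \ref{thm:torsion} computes a single factor, in the normalization of \cite{BGPR}.
Its proof uses the Clifford generators and the Burau matrices of \cite{M1}.
Torsions of symplectic local systems modulo squares, and their connection with spinor norms, were studied by Abdurrahman and Venkatesh \cite{AV}.

Definition \ref{def:hull} imitates Katz's description of differential Galois groups \cite{Katz}.
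Theorem \ref{thm:hull}(1) is a holonomy counterpart of the density theorems for Jones representations \cite{FLW,Kup}, and our induction on $n$ is in the same spirit as theirs.
The matrices of \S\ref{subsec:matrices} go back to \cite{RS}.
The three-term decomposition in Lemma \ref{lem:B} is the tridiagonal form familiar from the Askey-Wilson algebra \cite{AW} and from curve operators in Dehn-Thurston coordinates \cite{DS}.
We derive the versions of these formulas that we need.

\subsection{Overview of the paper}
\begin{description}
\item[Section 2] We set up the division algebra $\D$ and its braid action.
\item[Section 3] We attach a $\Z$-grading to a Dehn twist and show that all stable subspaces are graded.
\item[Section 4] We compare the gradings of two twists to produce elements of $\g_n$, and prove Theorem \ref{thm:hull}.
\item[Section 5] We prove Theorem \ref{thm:LKB}.
\item[Section 6] We prove Theorem \ref{thm:torsion}.
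\end{description}

\section{Quantum \texorpdfstring{$\mathfrak{sl}_2$}{sl2} and its braiding}

\subsection{Conventions}
Set $\omega=q^2$ and $\delta=q+q^{-1}$.
The Hopf algebra $\U$ has generators $E,F,K^{\pm1}$ with
\begin{gather*}
KE=\omega EK,\qquad KF=\omega^{-1}FK,\qquad [E,F]=(q-q^{-1})(K-K^{-1}),\\
\Delta K=K\otimes K,\qquad\Delta E=1\otimes E+E\otimes K,\qquad\Delta F=K^{-1}\otimes F+F\otimes1.
\end{gather*}
Its center $\cZ$ is generated by the Hopf subalgebra $\cZ_0=\C[K^{\pm N},E^N,F^N]$ and the Casimir element
\[
\Omega=EF+q^{-1}K+qK^{-1}=FE+qK+q^{-1}K^{-1},
\]
which is called $\tilde\Omega$ in \cite{M1}.
If $\Cb$ is the polynomial with $\Cb(z+z^{-1})=z^N+z^{-N}$, then
\[
\Cb(\Omega)=E^NF^N+q^N(K^N+K^{-N}).
\]
The algebra $\U[E^{-1}]$ is the quantum torus on $K,E$ over $\C[\Omega]$.
Hence $k$ is the field of rational functions in the $3n$ variables $\Omega_j,K_j^N,E_j^N$, and $\dim_k\D=N^{2n}$.

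For an interval $I\subseteq[1,n]$ and $u\in\U$, let $u_I$ be the iterated coproduct of $u$ placed in the tensor factors $I$.
We abbreviate $u_{[1,2]}=u_{12}$ and so on.
Put $t_I=\Cb(\Omega_I)\in k$.
Let $\D_I$ be the $k$-algebra generated by the factors in $I$, let $\Cm_I$ be the commutant of all the $u_I$ in $\D_I$, and let $\s_I=[\Cm_I,\Cm_I]$.
A bar denotes extension of scalars to $\bar k$.

\begin{lemma}\label{lem:fields}
Let $I$ be an interval with at least two elements and $j=\max I$.
\begin{enumerate}
\item The powers $1,\Omega_I,\dots,\Omega_I^{N-1}$ are linearly independent over $\D_{[1,j-1]}$, and $t_I$ is a nonconstant function of $E_j^N$.
\item The equation $\lambda+\lambda^{-1}=t_I$ defines a quadratic field extension $k(\lambda)$, and $\D\otimes k(\lambda)$ is a division algebra.
Its subfield $\C(\Omega_I,\lambda)$ contains a unique $z$ with
\[
z+z^{-1}=\Omega_I,\qquad z^N=\lambda.
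\]
\end{enumerate}
\end{lemma}
\begin{proof}
View $\D$ as a skew field of rational functions in $E_j$, with its degree function.
Let $J=I\setminus\{j\}$.
Since $E_I=E_j+E_JK_j$ and $F_I=F_J+K_J^{-1}F_j$, and $F_j$ has degree $-1$, the element $\Omega_I$ has degree $1$.
Nonzero elements of $\D_{[1,j-1]}$ have degree divisible by $N$.
This gives (1).

With $x=E_j^N$ we have $t_I=ax+b+cx^{-1}$, where $a,b,c$ do not involve $x$ and
\[
ac=E_J^NF_J^NK_J^{-N}K_j^N\bigl(\Cb(\Omega_j)-q^N(K_j^N+K_j^{-N})\bigr)\ne0,1.
\]
If $t_I^2-4$ were a square, both of the coprime quadratics $ax^2+(b\pm2)x+c$ would have discriminant zero, forcing $ac=1$.
So $k(\lambda)$ is a quadratic extension.
The completion of $\D$ with respect to the degree is a division ring containing the central solution $\lambda=t_I-t_I^{-1}-\cdots$.
The simple algebra $\D\otimes k(\lambda)$ embeds in it, so it has no zero divisors.
Finally, exactly one of the two roots of $z+z^{-1}=\Omega_I$ has $z^N=\lambda$, and by Galois theory that root lies in $\C(\Omega_I,\lambda)$.
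\end{proof}

\begin{proposition}\label{prop:decomp}
For $n\ge2$ there is a decomposition \eqref{eq:decomp}, indexed by the $N$ roots of $\Cb(b)=t_{[1,n]}$, and $\overline\Cm=\prod_b\End(M_b)$.
The Galois group of $\bar k/k$ permutes the factors transitively.
If $n\ge3$ and $M'_c$ are the multiplicity spaces of the first $n-1$ strands, then $M_b\cong\bigoplus_cM'_c$ as a $\overline\Cm_{[1,n-1]}$-module.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:fields} the field $k(\Omega_{[1,n]})$ has degree $N$ over $k$.
Over this field $\A$ is the symbol algebra of degree $N$ generated by $K_{[1,n]}$ and $E_{[1,n]}$.
So $\overline\A=\prod_b\End(Y_b)$ with $\dim Y_b=N$.
The factors are Galois conjugate, so the $M_b$ have equal dimension, which must be $N^{n-2}$.
Similarly $k(\Omega_{[1,n-1]},\Omega_{[1,n]})$ has degree $N^2$, so the multiplicity of $M'_c$ in $M_b$ does not depend on $(b,c)$.
Counting dimensions shows that it is $1$.
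\end{proof}

In particular, for $|I|\ge2$ the algebra $\Cm_I$ has dimension $N^{2|I|-3}$ and center $k(\Omega_I)$.

\subsection{The braiding}
We use the following facts from \cite{KR}; see also \cite[\S6]{BGPR} and \cite[\S\S2--3]{MR}.
The division algebra of $\U^{\otimes2}$ has an automorphism $\sigma$, written $\check{\mathcal R}$ in \cite{M1}, with
\begin{equation}\label{eq:sigma}
\sigma(E_1)=K_1E_2,\qquad\sigma(F_2)=F_1K_2^{-1},\qquad\sigma(K_1)=K_2-qK_1F_1E_2.
\end{equation}
It fixes every $u_{12}$ and exchanges $\Omega_1$ with $\Omega_2$.
Its copies $\sigma_j$ on the factors $j,j+1$ define the action of $\braid_n$ on $\D$, and they satisfy
\begin{equation}\label{eq:cable}
\sigma_2\sigma_1(1\otimes\Delta)=(\Delta\otimes1)\sigma,\qquad
\sigma_1\sigma_2(\Delta\otimes1)=(1\otimes\Delta)\sigma.
\end{equation}
The fraction field $k_0$ of $\cZ_0^{\otimes n}$ is equivariantly identified with the function field of $\Hom(\pi_1(\Sigma_n),\slg)$.
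Up to sign, $t_I$ is the trace of the holonomy around the punctures in $I$.

The hull is defined by linear conditions.
So for a field extension $k'/k$, a traceless element of $\D\otimes k'$ lies in $\g_n\otimes k'$ exactly when it preserves $H\otimes k'$ for all stable $H$.
Braids permute the stable subspaces, so they preserve $\g_n$.

\begin{lemma}\label{lem:kills}
The hull annihilates every tensor $\theta\in\D^{\otimes r}$ fixed by $\braid_n$.
In particular $\g_n\subseteq\Cm$.
\end{lemma}
\begin{proof}
This is clear if $\theta$ is a multiple of $1$.
Otherwise, use that $\g_n$ kills $1$ and preserves the two lines $k\theta$ and $k(1+\theta)$.
For the last claim take $\theta=u_{[1,n]}$.
\end{proof}

\section{The grading defined by a Dehn twist}

\subsection{Quantum holonomy matrices}\label{subsec:matrices}
Consider the matrix
\[
G=\begin{pmatrix}q^{-1}K&qE\\KF&\Omega-qK\end{pmatrix}
\]
with entries in $\U$.
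Subscripts and automorphisms are applied to it entrywise, and we identify elements of an algebra with scalar matrices.

\begin{lemma}\label{lem:G}
We have $G+G^{-1}=\Omega$ and $G_{12}=q\,\sigma(G_1)\,G_1$.
Consequently
\begin{equation}\label{eq:star}
q^{-1}G_{12}(\Omega_1-G_1)+qG_1G_{12}^{-1}=\Omega_2.
\end{equation}
\end{lemma}
\begin{proof}
The identity $G^2=\Omega G-1$ follows on the diagonal from the two formulas for $\Omega$, and off the diagonal from the commutation relations with $K$.
Next, $qG=L^+(L^-)^{-1}$ for
\[
L^+=\begin{pmatrix}K&0\\qKF&1\end{pmatrix},\qquad
L^-=\begin{pmatrix}1&-E\\0&K\end{pmatrix},
\]
and $L^\pm_{12}=L^\pm_1L^\pm_2$.
Therefore $G_{12}=qL_1^+G_2(L_1^+)^{-1}G_1$.
Multiplying out,
\[
L_1^+G_2(L_1^+)^{-1}=
\begin{pmatrix}q^{-1}K_2-K_1F_1E_2&qK_1E_2\\ c&\Omega_2-qK_2+q^2K_1F_1E_2\end{pmatrix},
\]
where
\[
c=K_1^{-1}K_2F_2-qK_1F_1^2E_2+F_1\bigl((1+q^{-2})K_2-q^{-1}\Omega_2\bigr).
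\]
By \eqref{eq:sigma} this matrix is $\sigma(G_1)$.
For the entry $c$, apply $\sigma$ to $K_1F_1=K_1F_{12}-F_2$.
Equation \eqref{eq:star} is now the identity $\sigma(G_1)+\sigma(G_1)^{-1}=\Omega_2$.
\end{proof}

Set $A=\Omega_{12}$ and let $\lambda,z$ be as in Lemma \ref{lem:fields} for $I=[1,2]$.
Write $\tilde k=k(\lambda)$, and let a tilde denote extension of scalars to $\tilde k$.
We extend $\sigma_1$ to $\tilde\D$ by fixing $\lambda$, so that it also fixes $z$.
Let $\gamma_1,\gamma_2$ be the solution of
\begin{equation}\label{eq:gamma}
A\gamma_1+\delta\gamma_2=\Omega_1,\qquad\delta\gamma_1+A\gamma_2=\Omega_2.
\end{equation}
These are nonzero rational functions of $A,\Omega_1,\Omega_2$.

\begin{lemma}\label{lem:X}
We have $G_1=X_++X_0+X_-$, where $X_0=q^{-1}\gamma_2+\gamma_1G_{12}$ and
\[
zX_\pm=\omega^{\pm1}X_\pm z,\qquad\sigma_1(X_\pm)=-q^{-1}z^{\pm1}X_\pm.
\]
\end{lemma}
\begin{proof}
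The elements $z,\gamma_1,\gamma_2$ commute with the entries of $G_{12}$.
The first equation in \eqref{eq:gamma} gives
\begin{equation}\label{eq:X0}
\Omega_1-X_0=q\gamma_2+\gamma_1G_{12}^{-1},
\end{equation}
and then the second shows that \eqref{eq:star} holds with $X_0$ in place of $G_1$.
Hence $X=G_1-X_0$ satisfies $G_{12}X=\omega XG_{12}^{-1}$.

The matrices $\Pi_\pm=(G_{12}-z^{\mp1})/(z^{\pm1}-z^{\mp1})$ are complementary idempotents fixed by $\sigma_1$, with $G_{12}\Pi_\pm=z^{\pm1}\Pi_\pm$.
For signs $\epsilon,\eta$ the block $X_{\epsilon\eta}=\Pi_\epsilon X\Pi_\eta$ therefore satisfies
\[
z^\epsilon X_{\epsilon\eta}=\omega X_{\epsilon\eta}z^{-\eta}.
\]
Iterating $N$ times gives $(\lambda^\epsilon-\lambda^{-\eta})X_{\epsilon\eta}=0$, so the diagonal blocks vanish.
The other two are $X_\pm=\Pi_\pm G_1\Pi_\mp$, and they commute with $z$ as claimed.
The last formula follows from $\sigma_1(G_1)=q^{-1}G_{12}(\Omega_1-G_1)$.
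\end{proof}

\subsection{Stable subspaces are graded}
Set $T=\sigma_1^{2N}$.

\begin{definition}
A tensor $x\in\tilde\D^{\otimes r}$ is \emph{homogeneous of degree} $d\in\Z$ if
\[
Tx=\lambda^{2d}x\qquad\text{and}\qquad\Ad(z)x=\omega^dx,
\]
where $\Ad(z)$ is conjugation by $z$ in every factor.
We write $R_d$ for the set of elements of $\tilde\D$ of degree $d$.
\end{definition}

The map $T$ is linear over $\C(\lambda)$ and $\lambda$ is transcendental, so $R=\bigoplus_dR_d$ is a graded subring of $\tilde\D$.
By Lemma \ref{lem:X} the entries of $X_\pm$ lie in $R_{\pm1}$ and those of $X_0$ lie in $R_0$.

\begin{proposition}\label{prop:graded}
\begin{enumerate}
\item $R$ spans $\tilde\D$ over $\tilde k$, and $\tilde k$ is the fraction field of the graded ring $\tilde k\cap R$.
\item If $f\in\tilde k$ is nonzero and $T^pf\in\C(\lambda)f$ for some $p\ge1$, then $f$ is homogeneous of degree divisible by $N$.
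\item If $H\subseteq\D^{\otimes r}$ is stable, then $\tilde H$ has a homogeneous basis. In particular $\Ad(z)$ preserves $\tilde H$.
\item If $x\in\D$ lies in $R_1+R_0+R_{-1}$ and does not commute with $A$, then its component of degree $1$ is nonzero.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The ring $R$ contains $\lambda$, all $\Omega_j$, the elements $K_1,E_1,K_{12},E_{12}$, and $K_j,E_j$ for $j\ge3$.
These generate $\tilde\D$ as a division ring, and $\tilde kR$ is a division ring because it is finite-dimensional over $\tilde k$.
Replacing the $K$'s and $E$'s in the list by their $N$th powers gives generators of the field $\tilde k$.
The ring $\tilde k\cap R$ is graded because $T$ preserves it.

(2) Write $fh=g$ with $g,h\in R$ nonzero.
Both sides of $\sum_dfh_d=\sum_dg_d$ are decompositions into eigenvectors of $T^p$ with distinct eigenvalues.
So $fh_d=g_e$ for some $d,e$ with $h_d\ne0$, and $f\in R_{e-d}$.
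Since $f$ commutes with $z$, its degree is divisible by $N$.

(3) Some $T^p$ with $p\ge1$ preserves $\tilde H$.
By (1) we can choose a basis $(v_i)$ of $\tilde\D^{\otimes r}$ with $v_i$ homogeneous of degree $d_i$.
Take a reduced echelon basis
\[
h_i=v_i+\sum_{j\notin S}f_{ij}v_j\qquad(i\in S)
\]
of $\tilde H$.
Comparing the coordinates indexed by $S$ shows that $T^ph_i=\lambda^{2pd_i}h_i$.
Thus $T^pf_{ij}=\lambda^{2p(d_i-d_j)}f_{ij}$, and (2) gives $f_{ij}\in R_{d_i-d_j}$.
So $h_i$ is homogeneous.

(4) The involution $\lambda\mapsto\lambda^{-1}$ fixes $\D$, inverts $z$, and exchanges $R_1$ with $R_{-1}$.
If one outer component of $x$ vanished then both would, and $x$ would commute with $z$.
\end{proof}

Let $\hat k$ be the field of series $\sum_{d\le d_0}f_d$ with $f_d\in\tilde k\cap R_d$.
It contains $\tilde k$ by (1).
Using a homogeneous basis, each element of $\D^{\otimes r}\otimes\hat k$ expands as a series of homogeneous tensors with degrees bounded above.
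By (2), a homogeneous tensor has homogeneous coordinates in any homogeneous basis.
Hence the expansion does not depend on the basis and is compatible with products.
Part (3) now implies:

\begin{corollary}\label{cor:terms}
If $H$ is stable, every term in the expansion of an element of $H\otimes\hat k$ lies in $\tilde H$.
\end{corollary}

The results of this section apply equally to any pair of adjacent strands.

\section{Schur-Weyl duality for \texorpdfstring{$\U_q(\mathfrak{sl}_2)$}{Uq(sl2)}}

\subsection{Three strands}
Assume $n\ge3$, and set $B=\Omega_{23}$ and $Z=\Omega_{123}$.
Degrees refer to the grading defined by the first two strands.

\begin{lemma}\label{lem:B}
We have $B=w+B_0+w'$ with $w\in R_1$, $w'\in R_{-1}$, and
\begin{equation}\label{eq:B0}
B_0=\gamma_2Z+\gamma_1\Omega_3
=\frac{(\Omega_1+\Omega_2)(\Omega_3+Z)}{2(A+\delta)}+\frac{(\Omega_1-\Omega_2)(\Omega_3-Z)}{2(A-\delta)}.
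\end{equation}
Moreover $w$ is a nonzero element of $\tilde\Cm_{123}$ with $w^N\in\tilde k$ and $\sigma_1(w)=-q^{-1}zw$.
\end{lemma}
\begin{proof}
Applying $1\otimes\Delta$ and $\Delta\otimes1$ to \eqref{eq:star} gives
\begin{align*}
B&=q^{-1}G_{123}(\Omega_1-G_1)+qG_1G_{123}^{-1},\\
\Omega_3&=q^{-1}G_{123}G_{12}^{-1}+qG_{12}G_{123}^{-1}.
\end{align*}
The entries of $G_{123}$ commute with $z$ and are fixed by $\sigma_1$.
Substituting Lemma \ref{lem:X} into the first line gives the three components, with
\[
w=-q^{-1}G_{123}X_++qX_+G_{123}^{-1}.
\]
The formula for $\sigma_1(w)$ follows.
By \eqref{eq:X0} and the second line, the middle component is $\gamma_2(G_{123}+G_{123}^{-1})+\gamma_1\Omega_3$.
This gives \eqref{eq:B0}, because $\gamma_1\pm\gamma_2=(\Omega_1\pm\Omega_2)/(A\pm\delta)$.

Give $E,K,F$ the weights $1,0,-1$.
The part of $[A,B]$ of weight $(-1,0,1)$ is $F_1[E_2,F_2]E_3\ne0$, so $w\ne0$ by Proposition \ref{prop:graded}(4).
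It lies in $\tilde\Cm_{123}$ because it is a $\C(\lambda)$-linear combination of $B,TB,T^2B$.
Finally $w^N$ is the top component of $\Cb(B)\in\tilde k\cap R$.
\end{proof}

\begin{proposition}\label{prop:three}
For all $N\ge2$ and $1\le j\le n-2$, the hull contains $\s_{[j,j+2]}$.
\end{proposition}
\begin{proof}
We treat $j=1$; the other cases only require shifting indices.
The idea is to expand the element $z$ of strands $2,3$ in the grading of strands $1,2$.

The series $y=B-B^{-1}-\cdots\in\C((B^{-1}))$ solving $y+y^{-1}=B$ converges in $\D\otimes\hat k$.
Its $N$th power is $t_{23}-t_{23}^{-1}-\cdots$, which lies in $\hat k$.
So $\hat k$ contains the quadratic extension attached to $[2,3]$ in Lemma \ref{lem:fields}, and $y$ is the corresponding element $z$.
By Proposition \ref{prop:graded}(3) for these two strands, $\Ad(y)$ preserves $H\otimes\hat k$ for every stable $H$.

Now $y=w(1+w^{-1}B_0+\cdots)$, where the omitted terms have degree at most $-2$.
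For $h\in\tilde H$ homogeneous of degree $d$, the terms of $\Ad(y)h$ of degrees $d$ and $d-1$ are
\[
\Ad(w)h\qquad\text{and}\qquad\Ad(w)\ad(w^{-1}B_0)h.
\]
Both lie in $\tilde H$ by Corollary \ref{cor:terms}.
We conclude that $w$ normalizes $\tilde\g_n$ and that $w^{-1}B_0\in\tilde\g_n$.

With $[j]=(q^j-q^{-j})/(q-q^{-1})$ we have
\[
\frac1{A-\delta}=\frac{z}{(1-qz)(1-q^{-1}z)}=\frac1{1-q^N\lambda}\sum_{j=0}^{N-1}[j]z^j,
\]
and replacing $q$ by $-q$ gives a formula for $1/(A+\delta)$.
So $B_0=\sum_{j=0}^{N-1}p_jz^j$ with $p_j\in\tilde k(Z)$, and $p=p_1$ is given by
\begin{equation}\label{eq:p}
2p=\frac{(\Omega_1+\Omega_2)(\Omega_3+Z)}{1-(-q)^N\lambda}+\frac{(\Omega_1-\Omega_2)(\Omega_3-Z)}{1-q^N\lambda}.
\end{equation}
The terms $p_jw^{-1}z^j$ lie in distinct eigenspaces of $\Ad(w)$, so each belongs to $\tilde\g_n$.
Since $\sigma_1$ preserves $\tilde\g_n$, this Lie algebra contains
\[
x_1=p\,w^{-1}z\qquad\text{and}\qquad x_2=\sigma_1(x_1)=-q\,\sigma_1(p)\,w^{-1}.
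\]
These satisfy $x_2x_1=\omega x_1x_2$, so
\[
[x_2,x_1^ax_2^b]=(\omega^a-1)x_1^ax_2^{b+1},\qquad
[x_1,x_1^ax_2^b]=(1-\omega^b)x_1^{a+1}x_2^b.
\]
It follows that $\tilde\g_n$ contains $x_1^ax_2^b$ whenever $a,b\ge1$ are not both divisible by $N$.

We claim that $\tilde k[x_1^N]=\tilde k(Z)$.
As $x_1^N\in\tilde k^\times p^N$, it suffices to show that $p^N$ has $N$ distinct conjugates over $\tilde k$.
The conjugates of $Z$ are the $N$ distinct roots of $\Cb(Z)=t_{123}$.
By Lemma \ref{lem:fields}(1), the elements $\Omega_1,\Omega_2,\Omega_3,t_{12},t_{123}$ are algebraically independent.
We may therefore regard the conjugates of \eqref{eq:p} as polynomials in $\Omega_1,\Omega_2,\Omega_3$ over the algebraic closure of $\C(\lambda,t_{123})$.
They have the same nonzero quadratic part and different linear parts.
No two are proportional, so their $N$th powers are distinct, as claimed.

Thus $\tilde\g_n$ contains $\tilde k(Z)x_1^ax_2^b$ for $1\le a,b\le N$ with $(a,b)\ne(N,N)$.
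These spaces consist of commutators in $\tilde\Cm_{123}$, and they lie in distinct joint eigenspaces of $\Ad(x_1)$ and $\Ad(x_2)$.
Their sum has dimension $N(N^2-1)=\dim\s_{123}$.
\end{proof}

\subsection{Adding strands}

\begin{proposition}\label{prop:induction}
If $N\ge3$ and $n\ge3$, the Lie algebra $\h$ generated by the $\s_{[j,j+2]}$ is $[\Cm,\Cm]$.
\end{proposition}
\begin{proof}
By induction we may assume that $n\ge4$ and that $\h$ contains $\s'=[\Cm',\Cm']$, where $\Cm'=\Cm_{[1,n-1]}$.

We first show that the associative algebra $\mathcal E$ generated by $\h$ is $\Cm$.
It contains $\Cm'$ and $\Omega_{[n-1,n]}\in\Cm_{[n-2,n]}$.
Apply the iterated coproduct to the first factor of $\U^{\otimes3}$.
This is an embedding into $\U^{\otimes n}$, so it extends to the division algebras, and also to their quadratic extensions attached to $[1,2]$ and $[1,n-1]$.
We transport Lemma \ref{lem:B} along it and keep the same notation.
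Now
\[
A=\Omega_{[1,n-1]},\qquad B=\Omega_{[n-1,n]},\qquad Z=\Omega_{[1,n]},
\]
the elements $\gamma_1,\gamma_2$ lie in $\Cm'$, and $z$ is central in $\tilde\Cm'$.
Since $N\ge3$, the three components of $B$ have distinct eigenvalues under $\Ad(z)$.
So $\tilde{\mathcal E}$ contains $w$ and $B_0=\gamma_2Z+\gamma_1\Omega_n$, and hence $Z$.
The sum of the spaces $\tilde\Cm'Z^aw^b$ for $0\le a,b<N$ is direct: $\Ad(z)$ separates the values of $b$, and Lemma \ref{lem:fields}(1) separates the values of $a$.
Its dimension is $N^2\dim\Cm'=\dim\Cm$, so $\mathcal E=\Cm$.
In particular the $M_b$ are irreducible and pairwise nonisomorphic $\bar\h$-modules.

Next fix $b$ and write $M_b=\bigoplus_cM'_c$, noting that $\dim M'_c\ge3$.
Under $\bar\s'=\bigoplus_c\mathfrak{sl}(M'_c)$, the blocks $\Hom(M'_c,M'_{c'})$ with $c\ne c'$ are irreducible and occur in $\End(M_b)$ with multiplicity one.
The image of $\bar\h$ in $\End(M_b)$ is therefore the sum of a block diagonal part and some of these blocks.
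Draw an arrow $c\to c'$ for each block that occurs.
Because $M_b$ is irreducible, there is a directed path from any index to any other.
Taking brackets along such paths produces all off-diagonal blocks, so the image is $\mathfrak{sl}(M_b)$.

By Goursat's lemma, $\bar\h=\bigoplus_b\mathfrak{sl}(M_b)$ unless two of the projections have the same kernel.
In that case some $M_{b'}$ with $b'\ne b$ would be isomorphic to $M_b$ or to $M_b^*$ as an $\bar\h$-module.
We have excluded the first possibility, and restriction to $\bar\s'$ excludes the second.
\end{proof}

\subsection{The determinants of the multiplicity spaces}

\begin{proposition}\label{prop:center}
The hull meets the center of $\Cm$ trivially.
\end{proposition}
\begin{proof}
In this proof $\lambda$ and $z$ belong to the interval $[1,n]$, so all of $\braid_n$ acts on $\D\otimes k(\lambda)$ fixing them.
Let $\iota:\U^{\otimes2}\to\U^{\otimes n}$ be the iterated coproduct on the second factor.
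The full twist $\Theta\in\braid_n$ is the product of $\sigma_1\cdots\sigma_{n-1}\sigma_{n-1}\cdots\sigma_1$ and the full twist on strands $2,\dots,n$.
The latter fixes the image of $\iota$, so \eqref{eq:cable} gives $\Theta\iota=\iota\sigma^2$.

By Lemma \ref{lem:X}, $E_1$ is then a sum of eigenvectors of $\Theta^N$ with eigenvalues $\lambda^2,1,\lambda^{-2}$.
Let $x$ be the first of them, so that $zx=\omega xz$.
It is nonzero by Proposition \ref{prop:graded}(4), since the part of $[E_1,\Omega_{12}]$ of weight $(0,1)$ is $[E_1,F_1]E_2$.
As $\Theta$ is central in $\braid_n$, the generators $\sigma_2,\dots,\sigma_{n-1}$ fix $x$, and $\sigma_1(x)$ is the $\lambda^2$-component of $\sigma_1(E_1)=K_1E_2$.
The $\lambda^4$-component of the relation $(K_1E_2)E_1=\omega E_1(K_1E_2)$ is
\[
\sigma_1(x)\,x=\omega\,x\,\sigma_1(x).
\]
So $u=x^{-1}\sigma_1(x)$ commutes with $z$ and satisfies $x^{-1}ux=\omega u$.

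Adjoin to $k(\lambda)$ a scalar $\zeta$ with $\zeta^N=\lambda$.
The resulting field is isomorphic to $k(z)$, of degree $2N$ over $k$, and we let braids fix $\zeta$.
For $j\in\Z/N$ let $e_j$ be the projection onto the eigenspace $V^j\subset V$ on which $z=\omega^j\zeta$.
It is fixed by $\braid_n$, and $V^j$ has dimension $d=N^{n-1}$.
Since $xV^j=V^{j+1}$ and $\omega^d=1$, the determinant of $u$ on $V^j$ does not depend on $j$.
Its $N$th power is thus the reduced norm
\[
\Nrd(u)=\sigma_1(\Nrd x)/\Nrd x.
\]

The flip of $V\otimes V$ is $\sum_i a_i\otimes a^i$, where $(a_i)$ and $(a^i)$ are dual bases of $\D$ for the reduced trace form.
Hence the projection $\Lambda$ of $V^{\otimes d}$ onto the exterior power lies in $\D^{\otimes d}$ and is fixed by $\braid_n$.
The generator $\sigma_1$ multiplies $(xe_j)^{\otimes d}\Lambda$ by $\det(u|V^j)$.
It follows that the nonzero tensor
\[
\theta_j=\Nrd(x)^{-1}\bigl((xe_j)^{\otimes d}\Lambda\bigr)^{\otimes N}
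\]
is fixed by $\braid_n$.
So are its coefficients with respect to $1,\zeta,\dots,\zeta^{2N-1}$, and by Lemma \ref{lem:kills} the hull annihilates $\theta_j$.

A central element of $\Cm$ acts on $V^j$ by a scalar $c_j$, and on $\theta_j$ by $Nd(c_{j+1}-c_j)$.
If it lies in $\g_n$, it is therefore a scalar of trace zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}(1)]
Lemma \ref{lem:kills} and Propositions \ref{prop:three} and \ref{prop:induction} give $[\Cm,\Cm]\subseteq\g_n\subseteq\Cm$.
Since $\Cm$ is the direct sum of $[\Cm,\Cm]$ and its center, Proposition \ref{prop:center} shows that $\g_n=[\Cm,\Cm]$.
This generates $\Cm$, whose commutant is $\A$ by the double centralizer theorem.
\end{proof}

\subsection{The fourth root of unity}\label{subsec:four}
Let $q=i$; the case $q=-i$ is its complex conjugate.
Let $\U^-$ be the set of elements of $\U$ anticommuting with $K$.
It is spanned over $\cZ$ by $E,KE,F,KF$, and $\U=\cZ\oplus\cZ K\oplus\U^-$.
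From $EF=\Omega+i(K-K^{-1})$ we get
\begin{equation}\label{eq:odd}
E^2\cdot KF=\Omega\,KE-i(K^2-1)E,\qquad
F^2\cdot E=\Omega F+i(1-K^{-2})KF.
\end{equation}
The pair $KE,F$ has Gram determinant $-K^2\Omega^2$ for the quadratic form $x\mapsto x^2$.

Let $P$ be the $k$-span of the spaces $K_1\cdots K_{j-1}\U^-_j$.
It has a basis of $2n$ anticommuting elements $K_1\cdots K_{j-1}E_j$ and $K_1\cdots K_jE_j$, so $\D$ is the Clifford algebra $\Cl(P)$.
By \eqref{eq:odd}, another basis is
\[
\alpha_j^1=K_1\cdots K_{j-1}E_j\Omega_j^{-1},\qquad\alpha_j^2=K_1\cdots K_jF_j\Omega_j^{-1}.
\]
Up to constants these are the elements used in \cite{M1}, and $\fH_n$ is spanned by the differences $\beta_j^\nu=\alpha_j^\nu-\alpha_{j+1}^\nu$.
We use \cite[Theorem 1]{M1}, in the form established in \cite[\S\S3.1 and 4.2]{M1}:
\begin{itemize}
\item[(a)] The $\beta_j^\nu$ anticommute with $K_{[1,n]}$ and commute with $E_{[1,n]}$ and $(KF)_{[1,n]}$.
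\item[(b)] Each $\sigma_j$ acts on this basis of $\fH_n$ by a matrix with entries in $\cZ_0^{\otimes n}$.
At any admissible coloring, its value is the matrix of the reduced twisted Burau representation $\mathcal B$ in a suitable family of bases.
\end{itemize}
By \eqref{eq:sigma} we also have
\begin{equation}\label{eq:alpha}
\sigma_j(\alpha_j^1)=\alpha_{j+1}^1,\qquad\sigma_j(\alpha_{j+1}^2)=\alpha_j^2,
\end{equation}
so $\braid_n$ preserves $P$ as well as $\fH_n$.

\begin{proof}[Proof of Theorem \ref{thm:hull}(2)]
The elements $e=(KE)_{[1,n]}$ and $f=F_{[1,n]}$ span a nondegenerate plane in $P$, and by (a) its orthogonal complement is $\fH_n$.
The algebra $\A$ is generated by $e$, $f$, and $K_{[1,n]}$, and the last of these anticommutes with $P$.
So $\Cm$ consists of the even elements commuting with $e$ and $f$, that is,
\[
\Cm=\Cl^0(\fH_n).
\]
Its two simple modules over $\bar k$ are the half-spin modules, and it is generated by $[\fH_n,\fH_n]\cong\mathfrak{so}(\fH_n)$.

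If $x\in\g_n$, then $\ad x$ preserves $\fH_n$ and is skew, so it acts there like some $x'\in[\fH_n,\fH_n]$.
The difference $x-x'$ commutes with $P$ and has trace zero, so $x=x'$.

Conversely, let $\fH_I$ be the analogue of $\fH_n$ for the strands in $I$.
When $|I|=3$ the space $\fH_I$ has dimension $4$, so $\s_I=\mathfrak{so}(\fH_I)$, and this lies in $\g_n$ by Proposition \ref{prop:three}.
For $j\ge4$ the spaces $\fH_{[1,j-1]}$ and $\fH_{[j-2,j]}$ span $\fH_{[1,j]}$ and meet in the nondegenerate plane $\fH_{[j-2,j-1]}$.
Take an anisotropic vector $v$ in this plane, and vectors $v',v''$ in the two spaces orthogonal to the plane.
Then $[v\wedge v',v\wedge v'']$ is a nonzero multiple of $v'\wedge v''$.
By induction on $j$, the hull contains $\mathfrak{so}(\fH_{[1,j]})$ for all $3\le j\le n$.
\end{proof}

\section{Twisted Lawrence-Krammer-Bigelow representations}\label{sec:LKB}
Let $\rho:\pi_1(\Sigma_n)\to\operatorname{SL}_2(k_0)$ be the generic representation, viewed as a local system.
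It defines a local system on the unordered configuration space $\Conf_\ell(\Sigma_n)$, whose fiber at a configuration is the tensor product of the fibers of $\rho$ at its points.
We tensor this with Lawrence's rank one system.
The monodromies of the latter, around a puncture and around an exchange of two points, are arbitrary constants in $\C^\times$.

\begin{definition}
$\cL_{n,\ell}$ is the locally finite homology $H_\ell^{\mathrm{lf}}(\Conf_\ell(\Sigma_n))$ with these coefficients.
It is a $k_0$-vector space with a semilinear action of $\braid_n$.
\end{definition}

Let $a_j$ be the open segment between the punctures $j$ and $j+1$.
The configurations supported on $\bigcup_ja_j$ form a disjoint union of open $\ell$-cells.
Their inclusion induces an isomorphism on locally finite homology with local coefficients; see \cite[Lemma 3.1]{Big}, and \cite{AP} for general coefficients.
So $\cL_{n,\ell}$ is the direct sum of one fiber for each cell.

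We return to the notation $\lambda,T,\tilde k$ for the first two strands.
Call a finite-dimensional $\tilde k$-space with a semilinear action of $T$ \emph{classical} if it has an invariant complete flag whose successive quotients are spanned by eigenvectors with eigenvalues in $\C^\times\lambda^{N\Z}$.
By the Jordan-H\"older theorem this property passes to subquotients and extensions.

\begin{lemma}\label{lem:classical}
The space $\cL_{n,\ell}\otimes_{k_0}\tilde k$ is classical.
If $n\ge4$, then $\cL_{n,\ell}\otimes_{k_0}k_0(\lambda)$ contains a nonzero eigenvector of $T$ with eigenvalue in $\C^\times\lambda^N$.
\end{lemma}
\begin{proof}
Let $\Sigma'\subset\Sigma_n$ be a closed twice-punctured disc containing $a_1$, and let $h$ be the holonomy around its boundary.
The entries of $h$ are fixed by $\sigma_1$, and its eigenvalues are $\lambda,\lambda^{-1}$ up to sign.
Represent $\sigma_1^2$ by a Dehn twist supported in a collar of the boundary inside $\Sigma'$.

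Filter $\Conf_\ell(\Sigma_n)$ by the closed invariant sets of configurations with at least $p$ points in $\Sigma'$.
By the long exact sequences of this filtration, it suffices to show that the locally finite homology of each stratum
\[
\Conf_p(\Sigma')\times\Conf_{\ell-p}(\Sigma_n\setminus\Sigma')
\]
is classical.
The local system on the stratum is an external tensor product, so we can treat the two factors separately.

On the second factor the twist is the identity, and the local system is defined over the subfield of $k_0$ fixed by the twist.
Its homology therefore has a basis of fixed vectors.
The homology of the first factor is the fiber $(k_0^2)^{\otimes p}$ over the single cell $\Conf_p(a_1)$.
The twist fixes this cell pointwise, and it changes a path from the cell to the boundary by a full rotation of the $p$ points.
So its matrix is a constant multiple of $(h^{\pm1})^{\otimes p}$.
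We can diagonalize $h$ over the subfield of $k_0(\lambda)$ fixed by $\sigma_1$.
This gives a basis of eigenvectors of $\sigma_1^2$ with eigenvalues in $\C^\times\lambda^\Z$.
Since $T=(\sigma_1^2)^N$, the first claim follows.

For the second claim, use the cell with one point on $a_1$ and $\ell-1$ points on $a_3$.
On the corresponding summand, $\sigma_1^2$ acts by a constant multiple of $h^{\pm1}\otimes1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LKB}]
(1) Let $H\subseteq\D$ be stable and not contained in $\A$.
By Theorem \ref{thm:hull}, $\overline H$ is a nontrivial module for $\bigoplus_b\mathfrak{sl}(M_b)$.
The nontrivial simple constituents of $\End(V)$ are the $\mathfrak{sl}(M_b)$ and the $\Hom(M_b,M_{b'})$ with $b\ne b'$.
They are pairwise nonisomorphic and have dimension at least $N^{2n-4}-1$.
The Galois group preserves $\overline H$ and is transitive on the indices $b$, so at least $N$ of them occur.
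This gives the bound, and $H=[\Cm,\Cm]$ attains it.

(2) Let $H$ be the $k$-span of the image of the map.
It is stable, and $\tilde H$ is classical by Lemma \ref{lem:classical}.
Suppose that $x\in\tilde H$ is nonzero and homogeneous of degree $d$.
The line $\tilde kx$ is classical, so some nonzero $f\in\tilde k$ satisfies $Tf=c\lambda^{Nj-2d}f$ with $c\in\C^\times$ and $j\in\Z$.
By Proposition \ref{prop:graded}(2) this eigenvalue lies in $\lambda^{2N\Z}$.
Hence $N$ divides $2d$.

Since $N\ge3$, two consecutive degrees cannot both occur in $\tilde H$.
The element $w$ of Lemma \ref{lem:B} has degree $1$, and it lies in $\tilde\g_n$ because it is a multiple of $[z,z^{-1}w]$.
As $\tilde H$ has a homogeneous basis, $\ad w$ must annihilate it.
The annihilator of $\overline H$ is an ideal of $\bigoplus_b\mathfrak{sl}(M_b)$, and the invertible element $w$ has a nonzero component in every summand.
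So all of $\g_n$ commutes with $H$, and $H\subseteq\A$.

Finally, $\tilde\A$ has a basis fixed by $T$.
By Proposition \ref{prop:graded}(2), it has no nonzero eigenvector with eigenvalue in $\C^\times\lambda^N$.
An injective map would remain injective after tensoring over $k_0$ with $k_0(\lambda)$, and $\A\otimes_{k_0}k_0(\lambda)=\tilde\A$.
For $n\ge4$ this contradicts Lemma \ref{lem:classical}.
\end{proof}

\section{The holonomy invariant and the torsion}
Throughout this section $q=i$, and $(L,\rho)$ satisfies the hypotheses of Theorem \ref{thm:torsion}.

\subsection{Construction of the invariant}\label{subsec:F}
Present $(L,\rho)$ as the closure of a braid whose ends are colored by the meridian holonomies $g_1,\dots,g_n$.
Its \emph{total holonomy} is $h=g_n\cdots g_1$.
The braid is \emph{admissible} if at every level of its diagram the products $g_j\cdots g_1$ have nonzero upper left entry.
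In that case its segments are colored by characters of $\cZ_0$, and the braiding is regular at each crossing \cite[\S2]{M1}.

\begin{lemma}\label{lem:braid}
After conjugating $\rho$, we can present $(L,\rho)$ as the closure of an admissible braid $\beta$ on $n\ge2$ strands with $\det(1-h)\ne0$.
\end{lemma}
\begin{proof}
Start with any presentation on at least two strands.
For any $j$, we can conjugate the braid so that the color $g_j$ moves unchanged to the last position, stabilize, and conjugate back.
The new colors are $(g_1,\dots,g_n,g_j)$, and the total holonomy is $g_jh$.
In this way we obtain $gh$ for every $g$ in the monoid generated by the $g_j$.
The Zariski closure of this monoid is a group containing the image of $\rho$.
If all the $gh$ had trace $2$, every element of the image would have trace $2$, contrary to hypothesis.
Finally, admissibility imposes finitely many nonempty open conditions on a conjugating matrix.
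\end{proof}

On a segment with meridian holonomy $g$ we have $\Omega^2=\det(1-g)$.
Choose a value of $\Omega$ on each component of $L$; this corresponds to the choice of fractional eigenvalues in \cite{M1}.
Each segment now carries a character of $\cZ$.
Since $g\ne1$, at least one of $E^2,F^2,\Omega$ is nonzero at this character.
By \eqref{eq:odd}, the module $\U^-$ is then free of rank two near it.
Its quadratic form is nondegenerate, as one sees from the pair $(E,KE)$, $(F,KF)$, or $(KE,F)$ respectively.
So the fiber of $\U$ is a $2\times2$ matrix algebra, and for each character we fix an identification of it with $\End(\C^2)$.

At a crossing, $\sigma^{\pm1}$ becomes conjugation by some $c\in\operatorname{GL}(\C^2\otimes\C^2)$.
Following \cite{BGPR} and \cite[\S5.3]{M1}, we require $\det c=1$, which determines $c$ up to a power of $i$.
The product of these matrices is a $\U$-endomorphism $\cF(\beta)$ of the tensor product $V_1\otimes\cdots\otimes V_n$ at the ends of the braid.
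Let $\varpi^2=\det(1-h)$.
Since $\varpi\ne0$, this module is semisimple \cite[\S5.1]{M1}:
\[
V_1\otimes\cdots\otimes V_n=(M_+\otimes Y_+)\oplus(M_-\otimes Y_-),
\]
where $Y_\pm$ is simple with $\Omega=\pm\varpi$.
We set
\begin{equation}\label{eq:F}
\cF(L,\rho)=\frac{\tr(\cF(\beta)|M_+)-\tr(\cF(\beta)|M_-)}{\varpi}.
\end{equation}
Up to a common power of $i$, the modified dimensions of $Y_\pm$ in \cite[\S5.4]{M1} are $\pm\varpi^{-1}$.
So \eqref{eq:F} is the modified trace of $\cF(\beta)$, and it is the invariant of \cite{BGPR,M1} whenever that is defined.
In the remaining cases, its independence of the choices will follow from Theorem \ref{thm:torsion}.

\subsection{The braiding is a spin representation}
Let $a$ be the character of $\cZ^{\otimes n}$ at the ends of $\beta$, and let $\cO\subset k$ be its local ring.
A subscript $a$ denotes the fiber of an $\cO$-module.
The braid acts semilinearly on $\cO\,\U^{\otimes n}$, and on the fiber it acts by conjugation with $\cF(\beta)$.
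The direct summand
\[
\mathsf P=\bigoplus_j\cO\,K_1\cdots K_{j-1}\U_j^-
\]
equals $P\cap\cO\,\U^{\otimes n}$, so $\beta$ preserves it.
For the same reason, each crossing matrix $c$ conjugates the two-strand version of $\mathsf P_a$ at its source to the one at its target.

As in \S\ref{subsec:four}, $\End(V_1\otimes\cdots\otimes V_n)=\Cl(\mathsf P_a)$.
The vectors $e,f$ span a nondegenerate plane in $\mathsf P_a$ because $\varpi\ne0$.
Let $W$ be its orthogonal complement.
The commutant of $\U$ is $\Cl^0(W)$, so $M_\pm$ are the half-spin modules of $W$.

\begin{proposition}\label{prop:spin}
Up to a power of $i$, the operator $\cF(\beta)$ lies in $\Spin(W)$.
\end{proposition}
\begin{proof}
It is an invertible element of $\Cl^0(W)$ normalizing $W$, so it equals $\xi S$ with $\xi\in\C^\times$ and $S\in\Spin(W)$.
We must show that $\xi^4=1$.

On the module $\C^2$ in position $j$, at any level of the braid, define a bilinear form by
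\[
b_j(x,y)=\begin{cases}\det(x,Ky)&j\text{ odd},\\\det(x,y)&j\text{ even}.\end{cases}
\]
Both $K$ and the elements of $\U^-$ act by traceless matrices.
It follows that $K$ is always skew-adjoint, while elements of $\U^-$ are self-adjoint for odd $j$ and skew-adjoint for even $j$.
So all of $\mathsf P_a$ is self-adjoint for $b=b_1\otimes\cdots\otimes b_n$.
The adjoint for $b$ is thus the reversal of $\Cl(\mathsf P_a)$.
Hence $S$ preserves $b$, and $\cF(\beta)$ multiplies it by $\xi^2$.

Consider a crossing $c$ in positions $j,j+1$, and let $B,B'$ be the forms $b_j\otimes b_{j+1}$ before and after it.
For both forms, the two-strand Clifford generators are self-adjoint if $j$ is odd and skew-adjoint if $j$ is even.
They generate the full matrix algebra, so $c^*B'=\nu_cB$ for a scalar $\nu_c$.
Both forms are alternating on $\C^4$, and taking Pfaffians gives
\[
\nu_c^2\operatorname{Pf}(B)=\det(c)\operatorname{Pf}(B')=\operatorname{Pf}(B').
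\]
Up to a sign depending only on $j$, the Pfaffian is the value of $K^2$ on whichever of the two positions is odd.
So $\nu_c^2$ is the factor by which $\prod_{l\text{ odd}}K_l^2$ changes across the crossing.
The two ends of $\beta$ have the same colors, so $\xi^4=\prod_c\nu_c^2=1$.
\end{proof}

\begin{proposition}\label{prop:charpoly}
Let $g\in\operatorname{SO}(W)$ be conjugation by $\cF(\beta)$.
Then $g$ and $\mathcal B(\beta)$ have the same characteristic polynomial.
\end{proposition}
\begin{proof}
Let $\mathsf B=\bigoplus_{j,\nu}\cO\alpha_j^\nu$.
By (b) and \eqref{eq:alpha}, $\beta$ preserves $\mathsf B$, and its characteristic polynomial on $\mathsf B_a$ is $(t-1)^2\det(t-\mathcal B(\beta))$.
Since $\beta$ fixes $e$ and $f$, its characteristic polynomial on $\mathsf P_a$ is $(t-1)^2\det(t-g)$.
It remains to compare the two lattices.

Let $J$ be the set of $j$ with $\Omega_j(a)=0$.
For $j\notin J$ the $j$th summands of $\mathsf B$ and $\mathsf P$ agree, by \eqref{eq:odd}.
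For $j\in J$, one of $E_j^2,F_j^2$ is a unit.
Then \eqref{eq:odd} shows that the span $\Omega^{-1}\langle E,KF\rangle$ equals $\langle\Omega^{-1}E,KE\rangle$ or $\langle F,\Omega^{-1}KF\rangle$, respectively.
Hence $\mathsf P\subseteq\mathsf B$ and
\[
\mathsf B/\mathsf P=\bigoplus_{j\in J}Q_j,\qquad Q_j\cong\cO/(\Omega_j).
\]
The $\Omega_j$ with $j\in J$ are part of a regular system of parameters of $\cO$, so $Q_j$ is exactly the submodule killed by $\Omega_j$.
Thus $\beta$ permutes the $Q_j$ in the same way as it permutes the $\Omega_j$.

The cokernel of $\mathsf P_a\to\mathsf B_a$ is $\bigoplus_j(Q_j)_a$.
Given an element of $(Q_j)_a$, lift it to $Q_j$ and then to $v\in\mathsf B$, and take the class of $\Omega_jv$ in $\mathsf P_a$.
This is well defined, it commutes with $\beta$, and in the bases above it is an isomorphism from the cokernel onto the kernel.
So $\beta$ has the same characteristic polynomial on $\mathsf P_a$ and on $\mathsf B_a$.
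\end{proof}

\subsection{Conclusion of the proof}
We use the Burau formula for the torsion \cite[Theorem 3.15]{Con}, \cite[\S3.2]{M1}: whenever $\det(1-h)\ne0$,
\[
\tau(L,\rho)=\pm\frac{\det(1-\mathcal B(\beta))}{\det(1-h)}.
\]

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Suppose that the image $g$ of an element of $\Spin(W)$ has eigenvalues $x_j^{\pm1}$, for $1\le j\le n-1$.
The difference of the two half-spin characters at this element is $\pm\prod_j(x_j^{1/2}-x_j^{-1/2})$, whose square is $(-1)^{n-1}\det(1-g)$.
By \eqref{eq:F} and Propositions \ref{prop:spin} and \ref{prop:charpoly},
\[
\cF(L,\rho)^2=\pm\frac{\det(1-g)}{\varpi^2}=\pm\frac{\det(1-\mathcal B(\beta))}{\det(1-h)}=\pm\tau(L,\rho).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:anomaly}
If no meridian has trace $2$, then $\overline\cF=\cF$ and $\mathcal T=\cF\,\overline\cF$ on $(L,\rho)$, up to powers of $i$.
\end{corollary}
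\begin{proof}
By \cite[\S6.1]{M1}, $\overline\cF$ is the value of $\cF$ on the mirror image.
The torsion is a homeomorphism invariant, so Theorem \ref{thm:torsion} gives $\overline\cF^{\,2}=\pm\tau=\pm\cF^2$.
Finally $\mathcal T=\pm\tau$ by \cite[Theorem 2]{M1}.
\end{proof}

\end{document}
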